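# A short proof of the converse to the relative Lefschetz fixed point theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset B$ be closed smooth manifolds, with $A$ of dimension at least 3 and codimension at least 2. Ponto proved that a self-map of $(B,A)$ is relatively homotopic to a fixed point free map if and only if its relative Reidemeister trace vanishes. We prove this from two lemmas, using only textbook topology. The first gives a formula for a map whose fixed points are exactly the terms of the trace. The second removes all these fixed points at once, inside one ball, by the Hurewicz theorem. We assume neither Wecken's theorem nor the index formula for the Reidemeister trace.

## 1. Introduction

A *relative homotopy* is a homotopy through maps of pairs. The following is Theorem B of Ponto [P]. The invariant is recalled in Section 2.

**Theorem.** *Let $A\subset B$ be closed smooth manifolds of dimension at least $3$, with $A$ of codimension at least $2$ in $B$. A continuous map $f\colon (B,A)\to(B,A)$ is relatively homotopic to a map without fixed points if and only if its relative Reidemeister trace $R_{B|A}(f)$ is zero.*

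There is no assumption on connectedness, orientability or fundamental groups.

### Previous proofs

The case $A=\varnothing$ is Wecken's theorem [W]. I know of three approaches to it and to its relative forms.

1. **Cancellation along arcs.** This is the classical method; see Jiang [J] for a smooth version. Schirmer [S] proved the relative minimum theorem, which also determines the least number of fixed points. Jezierski [Je] treats relative coincidences. To obtain the Theorem, one combines these results with the formula expressing the trace through fixed point indices [W, Hu]. A recent account of that formula is in [St].
2. **Obstruction theory with local coefficients.** This is due to Fadell and Husseini [FH]. It requires constructing an obstruction class and identifying it with the fixed point invariant. For an equivariant analogue of the Theorem, see Fadell and Wong [FW].
3. **Fibrewise stable homotopy theory.** This is due to Klein and Williams [KW] and was extended to pairs in [P]. The proof in [P] uses relative Euler classes, the fibrewise Freudenthal theorem, Costenoble–Waner duality and traces in bicategories.

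The first approach is the most elementary. One makes the fixed set finite and proves the index formula. One then joins two equivalent fixed points by an embedded arc that misses $A$ and the other fixed points. The delicate step is to deform the map until it sends the arc close to itself, while controlling new fixed points. One then merges the two points, repeats, and finally removes the points of index zero.

### What is new

The contribution is a simpler proof of the same theorem.

* **Lemma 1** obtains a finite fixed set and the index formula together, for $A$, $B$ and $(B,A)$, from one explicit map. It needs no transversality and no procedure for moving fixed points into maximal simplices.
* **Lemma 2** replaces the whole arc procedure. If a coordinate ball is placed correctly in the universal cover, the trace is, up to sign, the homology class of one map of that ball. The Hurewicz theorem then removes all fixed points by one homotopy. There are no embedded arcs, Whitney discs or merging steps, and no obstruction cocycles or duality.

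The relative case needs no further construction: we choose the ball in $B\setminus A$.

The ingredients have classical sources. Matching fixed points with diagonal matrix entries goes back to Hopf [Ho]. Collecting singularities in a ball is familiar from the usual proof of Hopf's theorem on nowhere zero vector fields. The open-orbit argument is that of Milnor's homogeneity lemma [M, §4]. The maps $T_a$ below are the usual local trivialization of the Fadell–Neuwirth bundle [FN]. The relative homotopy group in Lemma 2 is the coefficient group of [FH]. I have not seen them combined into the proof below.

### Standard facts used

Besides covering spaces, excision, Brouwer's theorem and local degree, we use the following facts. See [Mu, §10] for smooth triangulations and [Ha] for the algebraic topology.

* **Triangulation.** A pair of closed smooth manifolds has smooth triangulations of arbitrarily small mesh in which the submanifold is a subcomplex. In particular, the pair has the homotopy extension property.
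* **Simplicial approximation.** For a self-map $f$ of a finite complex $K$, there are a subdivision $K'$ and a simplicial map $s\colon K'\to K$ such that $s(x)$ always lies in the smallest closed simplex of $K$ containing $f(x)$.
* **Removing submanifolds.** Removing a properly embedded submanifold of codimension at least 2 leaves a connected manifold connected. Removing a closed discrete set leaves a simply connected manifold of dimension at least 3 simply connected.
* **Relative Hurewicz theorem.** Let $Y\subset X$ both be simply connected, let $n\ge2$, and suppose $H_k(X,Y)=0$ for $k<n$. Then $\pi_n(X,Y)\to H_n(X,Y)$ is an isomorphism. Hence a map $(D^n,\partial D^n)\to(X,Y)$ with zero homology class is homotopic rel $\partial D^n$ to a map into $Y$.

The *index* $\operatorname{ind}(g,x)$ of an isolated fixed point $x$ is the local degree at $x$ of $y\mapsto y-g(y)$ in a chart. It does not depend on the chart [D, VII.5].

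## 2. The invariant

This section only recalls definitions and their formal properties. Let $f$ be a self-map of a finite simplicial pair $(X,Y)$. Call a component $X_0$ of $X$ *invariant* if $f(X_0)\subset X_0$. The other components contain no fixed points.

A *lift* of $f$ is a map $F\colon\tilde X_0\to\tilde X_0$ covering $f$, where $p\colon\tilde X_0\to X_0$ is the universal cover of an invariant component. Let $\mathcal C(f)$ be the set of lifts modulo conjugation by deck transformations. Lifting a homotopy $f\simeq g$ identifies $\mathcal C(f)$ with $\mathcal C(g)$; we do this silently.

If $f(x)=x$, each point $\tilde x$ over $x$ is fixed by exactly one lift. As $\tilde x$ runs through the fibre, this lift runs through an entire conjugacy class. We denote that class by $[x]\in\mathcal C(f)$.

For cellular $f$, the *Reidemeister trace* is

$$
R(f;X,Y)=\sum_{\tau\not\subset Y}(-1)^{\dim\tau}\sum_F\langle F_\#\tilde\tau,\tilde\tau\rangle\,[F]\ \in\ \mathbb Z[\mathcal C(f)].\tag{1}
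$$

Here $\tau$ runs through the simplices of the invariant components, and $\tilde\tau$ is an oriented simplex over $\tau$. The inner sum is over the lifts on that component, and the bracket is the coefficient of $\tilde\tau$ in the chain $F_\#\tilde\tau$. Put $R(f)=R(f;X,\varnothing)$.

Formula (1) is the usual alternating sum of matrix traces. To see this, fix a lift $F_0$ on $X_0$, with deck group $\pi$, and write $F_0\beta=\varphi(\beta)F_0$ for $\beta\in\pi$. The map $\alpha\mapsto[\alpha^{-1}F_0]$ identifies $\pi/(\alpha\beta\sim\varphi(\beta)\alpha)$ with the classes of lifts on $X_0$. Under it, (1) adds up, with signs, the diagonal entries of $F_{0\#}$ on the free $\mathbb Z\pi$-complex $C_*(\tilde X_0,p^{-1}Y)$.

The relation $\alpha\beta\sim\varphi(\beta)\alpha$ gives $\operatorname{tr}(uv)=\operatorname{tr}(vu)$ when $u$ is linear and $v$ is $\varphi$-semilinear. So the alternating trace vanishes on maps $\partial v+v\partial$, and is unchanged by conjugation with a chain equivalence. It is therefore independent of the triangulation and invariant under relative homotopy. It is defined for all $f$ by cellular approximation [Hu].

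The *relative Reidemeister trace* is the pair

$$
R_{B|A}(f)=\bigl(R(f|_A),\ R(f;B,A)\bigr).
$$

This is the relative global Reidemeister trace of [P, §6] in coordinates. There it is phrased as a bicategorical trace, whose duality maps are by construction the direct sums of the standard ones for the free complexes $C_*(\tilde A_0)$ and $C_*(\tilde B_0,p^{-1}A)$. Using rational coefficients, as [P] does, does not affect its vanishing.

Separating the simplices of $A$ from the others in (1) gives

$$
R(f)=i_*R(f|_A)+R(f;B,A).\tag{2}
$$

To define $i_*$, lift the inclusion of each invariant component $A_0$ of $A$ to $j\colon\tilde A_0\to\tilde B_0$. Set $i_*[E]=[F]$, where $F$ is the lift with $Fj=jE$. The diagonal entry of $F_\#$ at $j\tilde\tau$ is then the image of that of $E_\#$ at $\tilde\tau$ under $\mathbb Z\pi_1A_0\to\mathbb Z\pi_1B_0$. Simplices in the other components of $A$ contribute zero. This proves (2).

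## 3. One fixed point for each term of the trace

**Lemma 1.** *Let $A\subset B$ be closed smooth manifolds of any dimensions, with $A$ possibly empty, and let $f$ be a self-map of $(B,A)$. There are maps $g$, arbitrarily uniformly close to $f$ and relatively homotopic to it, that have finitely many fixed points and satisfy*

$$
R(f)=\sum_{x\in\operatorname{Fix}g}\operatorname{ind}(g,x)[x],\tag{3}
$$

$$
R(f|_A)=\sum_{x\in A\cap\operatorname{Fix}g}\operatorname{ind}(g|_A,x)[x],
\qquad
R(f;B,A)=\sum_{x\in\operatorname{Fix}g\setminus A}\operatorname{ind}(g,x)[x].\tag{4}
$$

*Proof.* Take a fine smooth triangulation $K$ of $(B,A)$ and a simplicial approximation $s\colon K'\to K$ to $f$. Let $n=\dim B$ and fix $0<\delta<1/(n+1)$. In the barycentric coordinates of $K'$, define

$$
r\Bigl(\sum_v t_v\,v\Bigr)=\frac{\sum_v\max(t_v-\delta,0)\,v}{\sum_v\max(t_v-\delta,0)},
\qquad g=s\circ r.
$$

The denominator is positive because some $t_v$ is at least $1/(n+1)$.

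The map $r$ preserves every simplex $\tau$ of $K'$. It maps the smaller simplex

$$
\tau_\delta=\{x\in\tau:\ t_v\ge\delta\text{ for all vertices }v\text{ of }\tau\}\subset\operatorname{int}\tau
$$

affinely and bijectively onto $\tau$, and it maps $\tau\setminus\tau_\delta$ into $\partial\tau$. The straight-line homotopies $f\simeq s\simeq g$ preserve $A$. Each moves the image of a point within one simplex of $K$, so $g$ is as close to $f$ as we wish.

*The terms of the trace.* Compute (1) using $s$, which is a cellular self-map of $K'$. Call $\tau\in K'$ *returning* if $\tau\subset s(\tau)$. In that case $\sigma=s(\tau)$ has the same dimension as $\tau$. Orient the two compatibly, and let $\epsilon_\tau=\pm1$ be the orientation sign of $s\colon\tau\to\sigma$. Let $\tilde\sigma$ be the simplex over $\sigma$ containing $\tilde\tau$, and let $S_\tau$ be the unique lift of $s$ that maps $\tilde\tau$ onto $\tilde\sigma$.

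A coefficient $\langle S_\#\tilde\tau,\tilde\tau\rangle$ is nonzero exactly when $\tau$ is returning and $S=S_\tau$. It then equals $\epsilon_\tau$. Thus

$$
R(f)=\sum_{\tau\text{ returning}}(-1)^{\dim\tau}\epsilon_\tau\,[S_\tau].\tag{5}
$$

*The fixed points.* Suppose $g(x)=x$ with $x\in\operatorname{int}\tau$. The simplex $s(\tau)$ is a subcomplex of $K'$ containing $x$, so it contains $\tau$. Hence $\tau$ is returning and $x\in\operatorname{int}s(\tau)$. Since $g$ maps $\tau\setminus\tau_\delta$ into $\partial s(\tau)$, we have $x\in\tau_\delta$.

Conversely, let $\tau$ be a returning $k$-simplex and put $\sigma=s(\tau)$. The map $g\colon\tau_\delta\to\sigma$ is an affine bijection. Its inverse

$$
L\colon\sigma\to\tau_\delta\subset\operatorname{int}\sigma
$$

has a fixed point $x_\tau$ by Brouwer's theorem. This point lies in $L(\operatorname{int}\sigma)=\operatorname{int}\tau_\delta$.

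Take $x_\tau$ as origin. Then $L$ is linear and $L\sigma\subset\lambda\sigma$ for some $0<\lambda<1$. Hence $L^m\to0$, so all eigenvalues of $L$ have modulus less than 1. It follows that $x_\tau$ is unique and that $\det(I-L)>0$. The fixed points of $g$ are therefore exactly the points $x_\tau$, one for each returning simplex.

*Their classes.* The homotopy $s\simeq g$ keeps the image of $\tau$ in $\sigma$. So it carries $S_\tau$ to a lift of $g$ that maps $\tilde\tau$ into $\tilde\sigma$. Since $p$ is injective on $\tilde\sigma$, this lift fixes the point of $\tilde\tau$ over $x_\tau$. Thus $[x_\tau]=[S_\tau]$.

*Their indices.* Near $x_\tau$, the barycentric coordinates of vertices outside $\tau$ are less than $\delta$. So $g$ maps a neighbourhood of $x_\tau$ in $B$ into $\sigma$. Choose local coordinates $(u,w)$ in which $\sigma$ is $\{w=0\}$ and $u$ is the linear coordinate on $\sigma$. Then

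$$
g(u,w)=(g_1(u,w),0),\qquad g_1(u,0)=L^{-1}u.
$$

For $0\le t\le1$, the map $(u,w)\mapsto(u-g_1(u,tw),\,w)$ vanishes only at the origin. Comparing $t=1$ with $t=0$, and using $I-L^{-1}=-L^{-1}(I-L)$, we get

$$
\operatorname{ind}(g,x_\tau)=\operatorname{sign}\det(I-L^{-1})=(-1)^k\epsilon_\tau .
$$

For $k=0$, all determinants and signs here are 1.

Now (5) is (3), term by term. Omitting the simplices of $A$ gives the second formula in (4). The first is the same computation in $A$, since the whole construction restricts to $A$. ∎

## 4. Removing all fixed points at once

**Lemma 2.** *Let $M$ be a connected smooth manifold without boundary, of dimension $n\ge3$, with universal cover $p\colon\tilde M\to M$. Let $U\subset M$ be a nonempty open set with $p^{-1}(U)$ connected. Suppose $g\colon M\to M$ has finitely many fixed points $x_1,\dots,x_m$, all in $U$, and*

$$
\sum_i\operatorname{ind}(g,x_i)[x_i]=0.
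$$

*Then $g$ is homotopic to a map without fixed points, by a homotopy that is stationary outside one closed ball in $U$.*

*Proof.* Let $D\subset\mathbb R^n$ be the closed unit ball. Choose a smooth compactly supported function $\chi$ on $\mathbb R^n$ with $\chi=1$ on $D$ and $|\nabla\chi|\le\frac12$. For $a\in D$, put

$$
T_a(y)=y-\chi(y)\,a.
$$

This is the identity minus a contraction. So it is a diffeomorphism, and $T_a^{-1}(y)$ is continuous in $(a,y)$. We have $T_0=\mathrm{id}$, and $T_a(y)=y-a$ for $y\in D$. In particular $T_a(a)=0$. Given a chart $V\cong\mathbb R^n$ in $M$, we regard $D$ and $0$ as lying in $M$, and extend $T_a$ to $M$ by the identity.

For each class $c\in\mathcal C(g)$ choose one lift $G_c$ in that class. For each $i$ choose a point $\tilde x_i$ over $x_i$ that is fixed by $G_{[x_i]}$.

**Step 1: placing the ball.** *There are a chart $V\subset U$ and a continuous section $e\colon V\to\tilde M$ of $p$ such that $x_i\in\operatorname{int}D$ and $e(x_i)=\tilde x_i$ for all $i$.*

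Start with any chart in $U$ and any section, and suppose the conditions hold for $i<j$. Put $W=U\setminus\{x_1,\dots,x_{j-1}\}$. Then $p^{-1}(W)$ is connected, being $p^{-1}(U)$ minus a closed discrete set.

Consider isotopies $h_t$ of $M$ that start at the identity and fix $M\setminus W$ pointwise. Lift them with $\tilde h_0=\mathrm{id}$. The maps $\tilde h_1$ form a group that fixes $\tilde x_1,\dots,\tilde x_{j-1}$ and acts on $p^{-1}(W)$. Its orbits there are open, as one sees from the isotopies $T_{ta}$ in charts contained in $W$. By connectedness there is only one orbit.

So some $\tilde h_1$ carries a point of $e(W\cap\operatorname{int}D)$ to $\tilde x_j$. Transport the chart by $h_1$, and replace $e$ by $\tilde h_1eh_1^{-1}$. The conditions now hold for $i\le j$, which completes the induction. The map $g$ has not been changed.

**Step 2: turning fixed points into preimages of a point.** Using this chart, define

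$$
q\colon D\to M,\qquad q(x)=T_x(g(x)).
$$

Then $q(x)=0$ if and only if $g(x)=x$. Near $x_i$ we have $q(x)=g(x)-x$, so the local degree of $q$ at $x_i$ is $(-1)^n\operatorname{ind}(g,x_i)$.

Let $Z=p^{-1}(0)$. Lift the family $T_a$ to a continuous family $\tilde T_a$ with $\tilde T_0=\mathrm{id}$. For a deck transformation $\beta$, the map $a\mapsto\tilde T_a(\beta e(a))$ sends the connected set $D$ into the discrete set $Z$. It is therefore constant:

$$
\tilde T_a(\beta e(a))=\beta e(0).\tag{6}
$$

Fix any lift $G$ of $g$. Then $q$ has the lift

$$
\tilde q\colon(D,\partial D)\to(\tilde M,\tilde M\setminus Z),\qquad \tilde q(x)=\tilde T_x\bigl(G(e(x))\bigr).
$$

For each class $c$, write $G=\beta_cG_c$ with $\beta_c$ a deck transformation. If $[x_i]=c$, then Step 1 gives $G(e(x_i))=\beta_ce(x_i)$. By (6),

$$
\tilde q(x_i)=\beta_c\,e(0).
$$

So *fixed points in the same class have the same image under $\tilde q$.* For each $z\in Z$, the set $\tilde q^{-1}(z)$ is thus a union of whole classes of fixed points. By hypothesis, its indices sum to zero.

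**Step 3: the Hurewicz theorem.** Both $\tilde M$ and $\tilde M\setminus Z$ are simply connected, since $n\ge3$. By excision,

$$
H_k(\tilde M,\tilde M\setminus Z)=0\quad(k<n),
\qquad
H_n(\tilde M,\tilde M\setminus Z)=\bigoplus_{z\in Z}\mathbb Z.
$$

We choose the generator at each $z$ by pulling back the orientation of the chart at $0$. The $z$-coordinate of $\tilde q_*[D]$ is then the sum of the local degrees of $q$ at the points of $\tilde q^{-1}(z)$. By Step 2 this is zero.

The relative Hurewicz theorem now deforms $\tilde q$, rel $\partial D$, into $\tilde M\setminus Z$. Projecting gives a homotopy $q_t$ rel $\partial D$ with $q_0=q$ and $0\notin q_1(D)$. Put

$$
g_t(x)=
\begin{cases}
T_x^{-1}(q_t(x)),&x\in D,\\
g(x),&x\notin\operatorname{int}D.
\end{cases}
$$

The two formulas agree on $\partial D$, and $g_0=g$. The map $g_1$ has no fixed points outside $D$. A fixed point $x\in D$ would give $q_1(x)=T_x(x)=0$, which is impossible. ∎

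## 5. Proof of the Theorem

Suppose $f$ is relatively homotopic to a map $f'$ without fixed points. By compactness, every map close enough to $f'$ also has no fixed points. Apply Lemma 1 to $f'$. Both sums in (4) are empty, so $R_{B|A}(f)=R_{B|A}(f')=0$.

Conversely, suppose $R_{B|A}(f)=0$. Then $R(f|_A)=0$, and $R(f)=0$ by (2).

First apply Lemma 1 to $f|_A$ on the pair $(A,\varnothing)$. Then apply Lemma 2 to each invariant component $M$ of $A$, with $U=M$. This deforms $f|_A$ to a map without fixed points. By homotopy extension, we may therefore assume that $f$ has no fixed points on $A$. We still have $R(f)=0$.

Next apply Lemma 1 to $f$ on $(B,A)$, taking $g$ so close to $f$ that it has no fixed points on the compact set $A$. Let $M$ be an invariant component of $B$, and put $U=M\setminus A$. The set $p^{-1}(U)$ is connected, because $p^{-1}(A\cap M)$ is a properly embedded submanifold of $\tilde M$ of codimension at least 2. By (3), Lemma 2 applies to $g|_M$. It removes all the fixed points in $M$ by a homotopy that is stationary on $A\cap M$. Doing this in each invariant component completes the proof. ∎

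**Remark 1 (the relative Lefschetz theorem).** The first paragraph of the proof uses no dimension hypothesis. Adding the coefficients of $R_{B|A}(f)$ over each invariant component gives the alternating chain traces on $C_*(A_0)$ and $C_*(B_0,A\cap B_0)$. These equal the alternating traces on rational homology, which are the coordinates of the relative Lefschetz number. So that number vanishes when $f$ has no fixed points. This is Theorem A of [P].

**Remark 2 (the geometric trace).** The map $r$, and hence $g$, sends a neighbourhood of $A$ into $A$. Thus $g$ is *taut* in the terminology of [P], and the sums in (4) are the index form of the relative geometric Reidemeister trace of [P, §5]. So Lemma 1 also identifies the geometric and global traces, and the Theorem holds for either.
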